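\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks]{hyperref}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pf}{\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Complexity Classification of Ising Models on a Fixed Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of Ising models into P and NP-complete classes takes the lattice graph as input. We show that every hard class remains hard on a single fixed lattice, with the system size as the only model parameter, and that the problem is then NEXP-complete. In the nonplanar classes this holds for a two-dimensional lattice with one spin per unit cell, equal antiferromagnetic couplings and any prescribed uniform field, including zero. The proof is an exact mapping of the ground state energy of every finite-range classical model onto such an antiferromagnet. It also shows that the ground state energy density of these antiferromagnets is undecidable, can be transcendental, and need not be attained periodically.
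\end{abstract}

\maketitle

\textit{Introduction:}
Computational hardness is a property of a family of instances, so the complexity of a spin model depends on what is allowed to vary. When the lattice graph varies, the answer for Ising models is known. Building on Barahona \cite{Barahona} and on the solution of the random field ferromagnet \cite{APR}, Zhang \cite{Zhang} sorted them into $16$ classes according to planarity, coupling sign, randomness and external field. Ten classes are in P and six are NP-complete. The hardness proofs draw the instance into the graph, so even the classes called uniform contain structural disorder. Ref.~\cite{Zhang} observes that a uniform antiferromagnet on a fixed lattice is specified by its size, coupling and field alone, and leaves the complexity of such models open. NP-completeness is not the right tool for them, since a size given in unary provides too few instances \cite{LMS}.

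Translation-invariant systems can nevertheless be hard. Berger's theorem \cite{Berger} makes the ground state energy density undecidable \cite{WN}. Gottesman and Irani \cite{GI} found a fixed tiling problem that is NEXP-complete when only the size is given. Watson and Cubitt \cite{WC} and Aharonov and Irani \cite{AI} found fixed Hamiltonians whose energy densities are hard to compute, and Kohler and Cubitt \cite{KC} constructed a translation-invariant universal model. All these models have many states per site and interactions designed state by state. Gu \textit{et al.} \cite{Gu} obtained undecidability with Ising spins, but the computation is built into a large unit cell of chosen couplings and fields. For one Ising spin per cell with nearest and next-nearest neighbor interactions, the energy density can be computed exactly \cite{WN}.

In this work we remove all of these resources at once. We keep two states per site, one site per cell and a single coupling constant, and we prescribe the field in advance. The only freedom is which lattice vectors carry a bond. We prove that these models reproduce the ground state energy of every finite-range classical model, and we deduce the fixed-lattice classification. The main difficulty is at zero field, where nothing distinguishes sites or spin directions. We overcome it by making the antiferromagnet form a rigid crystal with one loose spin per cell. The crystal then supplies the missing field. To our knowledge, neither undecidability nor fixed-lattice hardness was known for zero-field pair interactions with one Ising spin per cell, even with unequal couplings.

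\textit{Notations:}
EXP and NEXP are the classes of problems solvable in time $2^{\mathrm{poly}}$ by deterministic and nondeterministic Turing machines. EEXP and NEEXP are their doubly exponential analogues. Distances in $\Z^d$ are measured in the maximum norm.

A periodic graph $\Lambda$ has vertex set $\Z^d\times\{1,\dots,n\}$, finite degrees, and an edge set invariant under translations. The vertex $(z,i)$ lies in cell $z$ and has index $i$. We call $\Lambda$ planar if $d=2$ and it has a periodic drawing without crossings. A spin model on $\Lambda$ is
\begin{equation}
\mathcal{H}=-\sum_{\langle vv'\rangle}J_{vv'}\sigma_v\sigma_{v'}-\sum_v H_v\sigma_v,\qquad \sigma_v=\pm1,
\end{equation}
with periodic rational couplings and fields. As in Ref.~\cite{Zhang}, it is ferromagnetic (FM) if all couplings are nonnegative and antiferromagnetic (AFM) otherwise. It is uniform if $J_{vv'}=J$ and $H_v=H$ everywhere. A uniform AFM model is normalized to $J=-1$ and field $h=|H/J|\geq0$.

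Let $\Gamma$ be a subgroup of finite index in $\Z^d$. A $\Gamma$-periodic configuration is the same as a configuration on the torus $\Z^d/\Gamma$. We write $e_\Gamma$ for the lowest energy per cell of such a configuration, and $\alpha_\Gamma$ for the largest number of vertices per cell in a $\Gamma$-periodic independent set. The subscript $L$ stands for $\Gamma=L\Z^d$. The ground state energy density is $e=\lim_L e_L=\inf_L e_L$.

A Bravais lattice is a periodic graph with $n=1$, that is, a Cayley graph of $\Z^d$. It is given by a \textit{bond set}: a finite set $S\subset\Z^d$ with $S\cap(-S)=\emptyset$. Its uniform antiferromagnet has
\begin{equation}
e_\Gamma(S,h)=\min_\sigma\Big[\sum_{r\in S}\langle\sigma_x\sigma_{x+r}\rangle-h\langle\sigma_x\rangle\Big],
\end{equation}
where $\langle\cdot\rangle$ is the spatial average. For $h=0$ this is the MAX-CUT problem.

A \textit{local model} $\Phi$ consists of a finite alphabet $Q$, a nonempty finite set $B\subset\Z^d$ and a function $\phi:Q^B\to\Z$. The energy per site of a periodic configuration $s$ is $\langle\phi(s|_{x+B})\rangle$, which defines $e_L(\Phi)$ and $e(\Phi)$. Up to scale, this covers every translation-invariant finite-range classical model with finitely many states and rational energies.

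We classify two problems.
\begin{problem}\label{p1}
Fix a spin model on a periodic graph. Given $L$ in binary and a rational $E$, is the ground state energy $L^de_L$ at most $E$?
\end{problem}
\begin{problem}\label{p2}
Given the unit cell of a spin model and a rational $E$, is $e\leq E$?
\end{problem}
Problem~\ref{p1} is always in NEXP, since a configuration can be guessed.

\textit{Classifications:}
We first establish the mapping on which the classification rests.

\begin{theorem}\label{main}
Let $d\geq2$ and let $h\geq0$ be rational. From any local model $\Phi$ on $\Z^d$ one can compute a bond set $S$ generating $\Z^d$, an integer $c\geq1$ and rationals $\epsilon_0$ and $\gamma>0$ such that
\begin{equation}\label{affine}
e_{cL}(S,h)=\epsilon_0+\gamma\,e_L(\Phi)\qquad\text{for all }L\geq1.
\end{equation}
\end{theorem}

The proof first turns $\Phi$ into a hard-core lattice gas with one site per cell, which is an antiferromagnet near its saturation field (Lemmas~\ref{graph} and \ref{sidon}). It then lowers the field to $h$ (Lemmas~\ref{cell}--\ref{field}).

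We start from the lattice gas correspondence used in Ref.~\cite{Barahona}. On a periodic graph take $J=-1$ and $H_v=\deg v-\mu/2$, with $0<\mu\leq4$. In the variables $n_v=(1-\sigma_v)/2$ the energy is $4\sum n_vn_{v'}-\mu\sum n_v$ plus a constant. Orient the edges periodically and empty the tail of every doubly occupied edge. This leaves an independent set and does not raise the energy. Hence
\begin{equation}\label{gas}
e_\Gamma=\mathrm{const}-\mu\,\alpha_\Gamma ,
\end{equation}
with a constant independent of $\Gamma$.

The first lemma is a periodic version of two standard reductions \cite{FGLSS,Poljak}.

\begin{lemma}\label{graph}
From $\Phi$ one can compute a periodic graph $\Lambda$ and an integer $m$ with $\alpha_L(\Lambda)=m-2e_L(\Phi)$ for all $L$. Moreover, adjacent vertices have different indices, and there is an involution $i\mapsto i^*$ such that $(z,i)\mapsto(-z,i^*)$ is an automorphism of $\Lambda$.
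\end{lemma}

\pf
Take an integer $m_0>\max\phi$. For each $z$ and each pattern $p\in Q^B$, create $m_0-\phi(p)$ vertices that stand for $p$ placed on $z+B$. Join two vertices when their patterns disagree at some site. The vertices consistent with a periodic configuration form an independent set with $m_0-\langle\phi\rangle$ vertices per cell. Every periodic independent set is contained in one of these, as we see by filling the sites it leaves unassigned with a fixed letter. So $\alpha_L=m_0-e_L(\Phi)$.

Now replace each edge by a path of length three, using two new indices for each translation class of edges. An old independent set can be extended by one inner vertex on every path. Conversely, a new independent set has at most one inner vertex on each path, and none if it contains both ends. Deleting the tails of the latter paths, together with all inner vertices, gives an old independent set. Thus $\alpha_L$ grows by the number of edges per cell. Finally, take the disjoint union with the inverted copy of the graph.
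\done

Next we remove the unit cell. Embedding a graph in a Cayley graph through a Sidon set is an idea from Refs.~\cite{BS,CGV}.

\begin{lemma}\label{sidon}
Let $\Lambda$ be as in Lemma~\ref{graph}, with $n$ indices. Let $P$ be a diagonal matrix with positive integer entries $P_j$ and $P_1>3\cdot4^{n+2}$. One can compute arbitrarily large bond sets $S$ such that, for all $L$,
\begin{equation}
\alpha_{PL\Z^d}(S)=\big(\alpha_L(\Lambda)+2\big)/\det P .
\end{equation}
\end{lemma}

\pf
Add two indices $n+1,n+2$ whose vertices are isolated, and call them markers. Put $o_i=(4^i,0,\dots,0)$ and $O=\{o_1,\dots,o_{n+2}\}$. The class of a vector is its residue modulo $P\Z^d$. By uniqueness of base $4$ expansions, the class of a sum of three elements of $O$ determines the summands. Therefore a nonzero class in $O-O$ has a unique representation $o_i-o_j$, and
\begin{equation}\label{B3}
o_i+o_j-o_k-o_l\in O-O\ \Rightarrow\ \{i,j\}\cap\{k,l\}\neq\emptyset .
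\end{equation}

We claim that a set $X$ of at least three classes with $X-X\subseteq O-O$ lies in $\xi+\varepsilon O$ for a unique class $\xi$ and sign $\varepsilon$. Fix distinct $x,y\in X$ with $x-y=o_i-o_j$. For a third element $x'$, write $x'-y=o_l-o_k$. Applying \eqref{B3} to $x'-x$ gives $k=j$ or $l=i$. So either $x'=(y-o_j)+o_l$ with $l\neq i,j$, or $x'=(y+o_i)-o_k$ with $k\neq i,j$. By \eqref{B3}, the difference of two expressions of different kinds is not in $O-O$, and in particular is not zero. Hence exactly one kind occurs, which fixes $\varepsilon$. The representation of $x-y$ then fixes $\xi$.

Let the edges of $\Lambda$ join cells at distance at most $\rho$, and take $M\geq\rho+3$. Let $S\cup(-S)$ consist of
\begin{enumerate}
\item[(a)] all $r$ with $|r_j|<MP_j$ for every $j$ whose class is not in $O-O$;
\item[(b)] the vectors $P(z-z')+o_i-o_j$ for adjacent vertices $(z,i)$ and $(z',j)$.
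\end{enumerate}
The class of $(1,0,\dots,0)$ is not in $O-O$, so $|S|$ grows with $M$. The map $(z,i)\mapsto Pz+o_i$ sends independent sets to independent sets, by uniqueness of differences. Including both markers gives the lower bound.

For the upper bound let $I$ be a $PL\Z^d$-periodic independent set. Cut $\Z^d$ into the boxes $Pz+\prod_j[0,P_j)$, and call a box good if it contains at least three points of $I$. By (a) and the claim, the classes of these points determine a pair $(\xi,\varepsilon)$, with $\xi$ represented in the box at the origin. Two good boxes at distance at most $\rho+2$ have the same pair, since the claim also applies to their union.

Write each point of $I$ in a good box as $x=\xi+\varepsilon(Pz+o_i)$. If $i\leq n$, set $\psi(x)=(z,i)$ when $\varepsilon=1$ and $\psi(x)=(-z,i^*)$ when $\varepsilon=-1$. The cell of $\psi(x)$ is within distance $1$ of the label of the box of $x$. So if $\psi(x)$ and $\psi(x')$ are equal or adjacent, the two boxes have the same pair. Then $x=x'$, or $x-x'$ is of type (b), which is excluded. Thus $\psi$ is injective and its image is independent. Since $\psi(x+PLt)=\psi(x)+Lt$, the image is $L$-periodic and has at most $\alpha_L(\Lambda)$ vertices per cell. The remaining points of $I$ are markers in good boxes or points in other boxes, and there are at most two of them in each box.
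\done

We now construct the crystal. Its unit cell is the group $A=\Z_{11}\times\Z_3$, viewed as three rings of eleven spins.

\begin{lemma}\label{cell}
There are positive integers $w_{aa'}$, one for each pair of distinct sites of $A$, such that the set $\G$ of minimizers of $g(\tau)=\sum_{\{a,a'\}}w_{aa'}\tau_a\tau_{a'}$ is translation invariant and has the following properties.
\begin{enumerate}
\item[(i)] Each $\tau\in\G$ has exactly one site $f$ whose flip gives another element of $\G$. We call $f$ the free site, $\chi=\tau|_{A\setminus\{f\}}$ the background, and $(f,\chi)$ the phase of $\tau$.
\item[(ii)] Every background has $\sum_{a\neq f}\chi_a=0$.
\item[(iii)] There are $v\in A\setminus\{0\}$ and an integer $\beta$ such that every phase satisfies
\begin{equation}
\chi_{f+v}+\chi_{f-v}=2\eta,\qquad \sum_{a,\,a+v\neq f}\chi_a\chi_{a+v}=\beta ,
\end{equation}
where $\eta=\pm1$ depends on the phase. Both signs occur.
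\end{enumerate}
\end{lemma}

\pf
Define the kink variables $\kappa_{i,y}=(\tau_{i,y}+\tau_{i+1,y})/2\in\{0,\pm1\}$. They are linear in the spins. With $R=\{1,2,5,6,-7\}$, put
\begin{align}
V_r&=(-1)^r\sum_{i,y}\kappa_{i,y}\kappa_{i+r,y+1},\\
g_0&=100\sum_{i,y}\kappa_{i,y}^2-\sum_{r\in R}V_r .
\end{align}
Each ring has odd length, so it has an odd number of kinks. Also $|\sum_rV_r|\leq165$. Hence $g_0\geq335$ unless every ring has exactly one kink.

A ring with one kink is described by $\theta\in\Z_{22}$, where $\theta\bmod 11$ is the position of the kink and $(-1)^\theta$ is its sign. This sign is also the magnetization of the ring. Let $\Delta_y=\theta_{y+1}-\theta_y$. The rings $y$ and $y+1$ contribute $1$ to $V_r$ if $\Delta_y=r$, contribute $-1$ if $\Delta_y=r+11$, and contribute $0$ otherwise. The elements of $R$ are distinct modulo $11$. So $g_0\geq297$, with equality exactly when all three $\Delta_y$ lie in $R$. They must sum to zero modulo $22$, which leaves the orderings of
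\begin{equation}
(1,6,-7)\quad\text{and}\quad(2,5,-7).
\end{equation}
Call these states type I and type II, and let $\G$ be their union.

Since $-7$ is odd, the three ring magnetizations are not all equal, so $\sum_a\tau_a=\pm1$ on $\G$. This is the smallest possible modulus. Thus $4g_0+\lambda(\sum_a\tau_a)^2$ also has minimizers $\G$ for every $\lambda\geq0$. For a large integer $\lambda$ all its pair coefficients are positive integers. Dropping the constant term gives $g$.

A flip keeps a single kink in a ring only if it is one of the two spins of the kink. Such a flip changes $\theta_y$ by $\pm1$ and the two adjacent differences by opposite amounts. The only such change within $\G$ is $(1,6)\leftrightarrow(2,5)$. Two of the three differences share exactly one ring, so the site is unique. This proves (i), and shows that each phase contains one state of each type. Both states have magnetization $\pm1$, which gives (ii).

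The global spin flip adds $11$ to all $\theta_y$, and a shift along the rings adds $12$. A shift across the rings permutes the $\Delta_y$ cyclically. The inversion $a\mapsto-a$ replaces $\theta_y$ by $10-\theta_{-y}$ and reverses their order. These symmetries act transitively on the states of type I, and hence on the phases.

The quantity $V_1$ equals $1$ on type I and $0$ on type II, and it is a linear combination of the correlations $\sum_a\tau_a\tau_{a+v}$. So for some $v\neq0$ this correlation differs between the two states of a phase. The difference is $\pm2(\chi_{f+v}+\chi_{f-v})$. Both sums in (iii) are unchanged by shifts and inversion, and the global flip changes only the sign of the first. Transitivity gives (iii).
\done

Let $D=\mathrm{diag}(11,3,1,\dots,1)$ and identify $\Z^d/D\Z^d$ with $A$. From now on the class of a site is its image in $A$. A \textit{crystal} of phase $(f,\chi)$ is a configuration on $\Z^d$ that equals $\chi_a$ on every site of class $a\neq f$. Its spins of class $f$ are arbitrary and unrelated to one another. Translates of crystals are crystals. The next lemma enforces this structure with unit couplings, while leaving the free spins exactly degenerate.

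\begin{lemma}\label{pin}
Let $W\subset\Z^d$ contain $\ell\geq1$ sites of each class, and let $K$ and $R_0$ be positive integers. One can compute a bond set $S_2$, all of whose vectors are longer than $R_0$, and an integer $F_0$ such that every periodic $\sigma$ satisfies
\begin{equation}\label{penalty}
\sum_{r\in S_2}\langle\sigma_x\sigma_{x+r}\rangle\geq F_0+K\delta_W .
\end{equation}
Here $\delta_W$ is the density of sites $x$ such that $\sigma$ agrees with no crystal on $x+W$. For periodic crystals the left side equals $F_0$.
\end{lemma}

\pf
We first replace the weights $w_{aa'}$ by a simple graph $Y$. Let $w_*$ be a common multiple of the weights. Let $U$ be the set of tuples $u$ with one coordinate $u_{aa'}\in\{1,\dots,w_*/w_{aa'}\}$ for each pair $\{a,a'\}$. Write $u|a$ for the coordinates whose pair does not contain $a$. The graph $Y$ has the vertices $y_a(u)=(a,u|a)$, of class $a$, and the edges $y_a(u)y_{a'}(u)$ for $u\in U$ and $a\neq a'$. Such an edge determines exactly the coordinates of $u$ other than $u_{aa'}$. It therefore arises from $w_*/w_{aa'}$ tuples.

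Replace each vertex of $Y$ by $\ell$ inner and $q=32\ell$ outer copies. Join copies of adjacent vertices unless both are inner. Let $F$ be the sum of $\sigma\sigma'$ over the edges of this graph.

A \textit{sample} over $u$ selects one copy of each of the $33$ vertices $y_a(u)$, with at most one inner copy. Its spins form a configuration on $A$. There are $34$ kinds of samples: those with no inner copy, and those with the inner copy in a given class. Let $\bar g_{u,j}$ be the average of $g$ over the samples of kind $j$ over $u$. We claim that
\begin{equation}\label{samples}
F=\frac{\ell q}{w_*}\sum_{u\in U}\sum_{j=1}^{34}\bar g_{u,j}.
\end{equation}
Indeed, for a fixed $u$, an inner--outer edge occurs in one kind with frequency $1/(\ell q)$. An outer--outer edge occurs in $32$ kinds with frequency $1/q^2$ each, and $32/q^2=1/(\ell q)$. So every edge between classes $a$ and $a'$ receives the coefficient $w_{aa'}/w_*$ from each of its $w_*/w_{aa'}$ tuples. This proves \eqref{samples}.

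Fix $u_0\in U$ and identify the inner copies of $y_a(u_0)$ with the sites of class $a$ in $W$. Give each other vertex its own site of $\Z^d$, in the correct class. In a crystal every sample lies in $\G$, so $F$ takes its minimum value.

Conversely, suppose that $F$ is minimal. By \eqref{samples} every sample lies in $\G$. Take a sample over $u_0$ with no inner copy, and let $(f,\chi)$ be its phase. Replacing its vertex of class $a$ by any site of class $a$ in $W$ gives another sample. By Lemma~\ref{cell}(i), that site has spin $\chi_a$ whenever $a\neq f$. So the configuration on $W$ agrees with a crystal. If it does not, the integer $F$ exceeds its minimum by at least $1$.

Now take $K$ copies of this graph that share only $W$. No edge lies inside $W$, so the union is a simple graph. Let $F_0$ be its minimum energy. Place the vertices outside $W$ one at a time. Give each a norm more than three times as large as $R_0$ and as the norm of every earlier site, including those of $W$. Orient each edge towards its later end. Edges with different later ends then have different lengths. Edges with the same later end have displacements that are neither equal nor opposite. The displacements therefore form a bond set $S_2$, with one vector for each edge, and all are longer than $R_0$. The left side of \eqref{penalty} is the energy of the placed graph averaged over all its translates. This gives both assertions.
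\done

\begin{lemma}\label{field}
For a bond set $S$, a rational $h\geq0$ and an integer $k\geq0$, one can compute a bond set $S'$ generating $\Z^d$ and a rational $\epsilon_1$ such that, for all $\Gamma$,
\begin{equation}
e_{D\Gamma}(S',h)=\epsilon_1+\tfrac1{33}\,e_\Gamma(S,h+2k).
\end{equation}
\end{lemma}

\pf
Let $S_1$ consist of $DS$ and of $k$ distinct vectors in the class $v$ of Lemma~\ref{cell}. It is a bond set, because $v\neq-v$. Call its bonds weak. Cut $\Z^d$ into the cells $Dz+\prod_j[0,D_j)$, each containing one site of every class. Choose $\rho\geq1$ such that weak bonds join cells at distance at most $\rho$, and let $W$ be the union of the cells with $|z|\leq\rho$.

Take $S_2$ from Lemma~\ref{pin}, with $R_0$ exceeding all lengths in $S_1$ and with $K$ to be chosen below. Put $S'=S_1\cup S_2$. The set $\pm S_2$ meets every nonzero class. It also contains the displacements from one outer vertex to all sites of some class in $W$, whose differences generate $D\Z^d$. So $S'$ generates $\Z^d$.

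Consider a $D\Gamma$-periodic crystal, and let $t_z$ be its free spin in cell $z$. By Lemma~\ref{cell}(ii) and (iii), the weak bonds and the field contribute
\begin{equation}\label{weak}
32|S|+k\beta+\sum_{r\in S}\langle t_zt_{z+r}\rangle+\langle(2k\eta-h)t_z\rangle
\end{equation}
per cell. The bonds of $S_2$ contribute $33F_0$. Choosing $\eta=-1$ and minimizing over $t$ proves the upper bound, with $33\epsilon_1=33F_0+32|S|+k\beta$.

For the lower bound let $\sigma$ be any $D\Gamma$-periodic configuration. Call cell $z$ good if $\sigma$ agrees with a crystal on $Dz+W$, and let $\delta$ be the fraction of cells that are not good. By \eqref{penalty}, $S_2$ contributes at least $33F_0+K\delta$ per cell.

The spins of a good cell form a state of $\G$. They define a phase $p(z)$, a sign $\eta_z$ and a free spin $t_z$. Two good cells within distance $\rho$ have the same phase. In the other cells put $t_z=\eta_z=1$. Assign a weak bond between good cells to the cell of its free end if it has exactly one, and to the cell of its tail otherwise. If all cells within distance $\rho$ of $z$ are good, the bonds assigned to $z$ and the field on $z$ give exactly the summand of \eqref{weak}, with $\eta=\eta_z$. The other cells have density at most $(2\rho+1)^d\delta$. So the weak bonds and the field contribute \eqref{weak} up to an error $O(\delta)$. The constant in this error can be computed from $S_1$, $\rho$ and $h$, and does not depend on $K$.

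For each phase $p$, choose a sign $\varepsilon_p$ such that $\varepsilon_p\sum_{p(z)=p}t_z\geq0$, where the sum runs over one period. Put $s_z=\varepsilon_{p(z)}t_z$ on good cells and $s_z=1$ elsewhere. Then $s_zs_{z+r}=t_zt_{z+r}$ whenever $r\in S$ and both cells are good. Since $|2k\eta-h|\leq h+2k$, we also have
\begin{equation}
\sum_{p(z)=p}(2k\eta_z-h)t_z\geq-(h+2k)\sum_{p(z)=p}s_z .
\end{equation}
The configuration $s$ is $\Gamma$-periodic. The total energy of $\sigma$ per cell is therefore at least
\begin{equation}
33\epsilon_1+e_\Gamma(S,h+2k)+(K-C)\delta ,
\end{equation}
where $C$ is computable and independent of $K$. Take $K\geq C$.
\done

\textit{Proof of Theorem~\ref{main}.}
Take $\Lambda$ from Lemma~\ref{graph}. Choose a multiple $c$ of $33$ so large that $P=cD^{-1}$ satisfies the hypothesis of Lemma~\ref{sidon}. That lemma gives a bond set $S_0$ with $2|S_0|>h$. Put $k=|S_0|-1-\lfloor h/2\rfloor\geq0$. Then $h+2k=2|S_0|-\mu/2$ with $0<\mu\leq4$. By \eqref{gas}, for $\Gamma=PL\Z^d$,
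\begin{equation}
e_\Gamma(S_0,h+2k)=\mathrm{const}+\frac{2\mu}{\det P}\,e_L(\Phi).
\end{equation}
Now apply Lemma~\ref{field}, and note that $D\Gamma=cL\Z^d$.
\done

These lattices are nonplanar. For the planar classes we allow several sites per cell, and any nonzero field suffices.

\begin{theorem}\label{planar}
Let $h>0$ be rational. From any local model $\Phi$ on $\Z^2$ one can compute a planar periodic graph whose uniform antiferromagnet in the field $h$ has $e_L=\epsilon_0+\gamma e_L(\Phi)$ for all large $L$, with computable rationals $\epsilon_0$ and $\gamma>0$.
\end{theorem}

\pf
Draw the graph of Lemma~\ref{graph} periodically, with finitely many simple crossings per cell. Subdivide edges, twice at a time, until each edge has at most one crossing and crossing edges have no common end. Garey, Johnson and Stockmeyer \cite{GJS} give a fixed planar gadget with the following property (see also Ref.~\cite{GJKM}): substituting it for two disjoint crossing edges of any finite graph removes the crossing and raises the independence number by exactly $9$. Substitute it at every crossing. For large $L$ the torus quotients are simple graphs related by these same operations. So we obtain a planar periodic graph with $\alpha_L=\mathrm{const}-2e_L(\Phi)$.

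It remains to produce the fields required by \eqref{gas}. Minimizing over a leaf attached to a spin $\sigma$ gives $-|\sigma-h|=\mathrm{const}+\min(h,1)\sigma$. So a leaf lowers the field on its neighbor by $\min(h,1)$. A pendant spin carrying enough leaves has effective field at most $-1$. It can be set to $-1$, and thus raises the field on its neighbor by exactly $1$. A pendant spin carrying one such tree has effective field $h+1$. It can be set to $+1$, and thus lowers the field on its neighbor by exactly $1$. Hence pendant trees shift the field on any vertex by any integer, and they preserve planarity. Choose $\mu\in(0,4]$ with $h+\mu/2$ an integer, shift the field on each $v$ to $\deg v-\mu/2$, and apply \eqref{gas}.
\done

We can now classify the models. In the ten tractable classes of Ref.~\cite{Zhang}, Problem~\ref{p1} is solvable in time polynomial in $L$. For FM models this is the minimum cut algorithm. For planar models without fields, the finite graph lies on a torus and has bounded integer weights after rescaling. MAX-CUT with such weights is polynomial on every fixed orientable surface \cite{GLV}. The next theorem covers the other six classes, and gives a dichotomy for uniform models on Bravais lattices.

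\begin{theorem}\label{class}
Fix $d\geq1$ and rationals $J$ and $H$, and consider uniform models with these parameters.
\begin{enumerate}
\item[(a)] If $J\geq0$ or $d=1$, Problem~\ref{p1} is solvable in polynomial time on every Bravais lattice, and Problem~\ref{p2} is decidable for Bravais lattices.
\item[(b)] If $J<0$ and $d\geq2$, Problem~\ref{p1} is NEXP-complete on some connected Bravais lattice, and Problem~\ref{p2} is undecidable for connected Bravais lattices.
\item[(c)] If $J<0$ and $H\neq0$, Problem~\ref{p1} is NEXP-complete on some planar periodic graph, and Problem~\ref{p2} is undecidable for planar periodic graphs.
\end{enumerate}
\end{theorem}

\pf
For $J\geq0$ a constant configuration is optimal. For $d=1$ the energy of a ring is the min-plus trace of the $L$th power of a fixed transfer matrix, which is found by repeated squaring. The density is the minimum mean weight of a cycle of that matrix. This proves (a).

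For (b) and (c), Theorems~\ref{main} and \ref{planar} reduce the task to finding hard local models on $\Z^2$. For $d>2$ we use independent parallel planes, which leaves $e_L(\Phi)$ unchanged.

Given a set of Wang tiles, let $\Phi$ count mismatched edges. If the tiles cover the plane, then $e(\Phi)=0$. Otherwise, by compactness, every square of some fixed size contains a mismatch, and $e(\Phi)>0$. Whether a tile set covers the plane is undecidable \cite{Berger}, so the question $e\leq\epsilon_0$ is undecidable too.

Gottesman and Irani \cite{GI} give a fixed tile set, with horizontal and vertical matching rules and a designated corner tile, for which the following problem is NEXP-complete. Given $N$ in binary, can the $N\times N$ square be tiled with that tile in all four corners? We move this problem to an odd torus with defect lines, a device also used in Ref.~\cite{GI}.

Each site carries a tile, a column label and a row label, with labels in $\{0,1,*\}$. Column labels must be constant vertically, and their allowed steps to the right are $0\to1$, $1\to0$, $1\to*$ and $*\to0$. Row labels obey the transposed rules. Between neighbors without a star, the tile must be repeated across a step $0\to1$ and must obey the matching rule across a step $1\to0$. The diagonal neighbors of a site $(*,*)$ must carry the corner tile. Each violation costs $2$, and each site $(*,*)$ costs $1$.

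Let $L=2N+1$. A configuration without violations has a starred row and a starred column, because $L$ is odd. Its energy is $1$ exactly when there is one of each. The other sites then display a valid $N\times N$ tiling in $2\times2$ blocks, and every valid tiling arises in this way. So the square can be tiled if and only if $e_L(\Phi)\leq L^{-2}$. By \eqref{affine} this is equivalent to $e_{cL}(S,h)\leq\epsilon_0+\gamma L^{-2}$. The planar case is the same with $c=1$, apart from finitely many $N$.
\done

Table~\ref{table} summarizes the result. As in Ref.~\cite{Zhang}, the random classes contain the uniform ones and inherit their hardness.

\begin{table}[t]
\caption{Problem~\ref{p1} in each class. An entry poly$(L)$ holds for every fixed lattice. An entry NEXP-complete holds for some fixed lattice, and Problem~\ref{p2} is undecidable in that class. A dagger means that a Bravais lattice in $\Z^2$ suffices.}
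\label{table}
\begin{tabular}{|l|c|c|}
\hline
Spin models & planar & nonplanar\\
\hline
FM & poly$(L)$ & poly$(L)$\\
\hline
uniform AFM, no field & poly$(L)$ & NEXP-complete$^\dagger$\\
\hline
random AFM, no field & poly$(L)$ & NEXP-complete$^\dagger$\\
\hline
AFM with field & NEXP-complete & NEXP-complete$^\dagger$\\
\hline
\end{tabular}
\end{table}

The boundary between easy and hard classes is the same as for arbitrary input graphs, so it does not come from disorder in either the couplings or the graph. On the hard lattices no algorithm runs in time polynomial in the number of spins unless $\mathrm{EXP}=\mathrm{NEXP}$. No algorithm runs in time polynomial in the input length, unconditionally, since $\mathrm{P}\neq\mathrm{NEXP}$. For Bravais lattices the classification depends only on the dimension and the sign of $J$.

\textit{Discussions:}
Ref.~\cite{Zhang} uses NP-completeness to rule out fully polynomial approximation schemes for families of graphs. Theorem~\ref{main} gives such a limitation for a single number. Watson and Cubitt \cite{WC} construct a fixed classical model on $\Z^2$, whose local energies are tiling penalties and can be taken to be integers. They prove that every problem in NEEXP is solvable in exponential time, given an oracle that returns any requested number of binary digits of its energy density. Apply Theorem~\ref{main} to this model, for any rational $h\geq0$. We obtain a uniform antiferromagnet on a Bravais lattice in $\Z^2$ whose density $e$ is a rational affine function of theirs. If $e$ could be approximated within $\varepsilon$ in time polynomial in $1/\varepsilon$, each oracle call would take at most doubly exponential time, and $\mathrm{EEXP}=\mathrm{NEEXP}$ would follow.

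The same number $e$ is transcendental, with no complexity assumption. Algebraic numbers can be approximated in time polynomial in the number of digits. So an algebraic $e$ would give $\mathrm{NEEXP}\subseteq\mathrm{EXP}$, contradicting the time hierarchy theorem. At $h=0$ we have $e=|S|-2\,\mathrm{mc}(S)$, where $\mathrm{mc}(S)$ is the maximum number of cut edges per site. Hence some Cayley graph of $\Z^2$ has a transcendental maximum cut density.

A periodic configuration has rational energy per site, so this antiferromagnet has no periodic ground state. One can also see this more directly by applying Theorem~\ref{main} to an aperiodic tile set \cite{Berger}, for which $e_L(\Phi)>e(\Phi)=0$ for every $L$. A search over magnetic unit cells of increasing size therefore need not terminate at an exact ground state, even when all couplings are equal.

Our lattices have finite but very large range and coordination number, which we have not tried to reduce. The results concern ground state energies with periodic boundary conditions. They do not give the simulation of partition functions achieved by the universal models of Refs.~\cite{DC,KC}. It remains open how few bond vectors suffice for hardness.

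In conclusion, the six NP-complete classes of Ising models each contain a fixed lattice on which the ground state problem is NEXP-complete, and each is undecidable in the thermodynamic limit. In the nonplanar classes one spin per unit cell and one antiferromagnetic coupling are enough, in every uniform field, because such models reproduce the ground state energy of every finite-range classical model.

\end{document}
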